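# Instability of Einstein Riemannian submersions: a quadratic criterion and sharp coindex bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the instability criterion of C. Wang and M. Wang for Einstein Riemannian submersions with totally geodesic fibres, without adding hypotheses. As a consequence, a stable submersion over a base of dimension at most 8 has fibres of bounded dimension. We also prove the sharp coindex bound $b_2(B)-1$ for the Wang–Ziller torus bundles, settle a conjecture of Wang and Wang on four-dimensional base factors, and extend their rigidity theorem for circle bundles.

## 1. Introduction

Throughout, $\pi:(M^N,g)\to(B^n,\check g)$ is a Riemannian submersion of closed connected manifolds. Its fibres are totally geodesic, of dimension $r=N-n\ge1$, and $\mathrm{Ric}_g=Eg$ with $E>0$. Hats refer to the fibres and checks to the base. We write $s$ for scalar curvature, $\mathcal H,\mathcal V$ for the horizontal and vertical bundles, and $A$ for O'Neill's tensor. Pull-backs are usually suppressed.

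We use full tensor norms, also for forms. We write $(h,k)$ for the **mean value** of $\langle h,k\rangle$, and $\|h\|^2=(h,h)$. The trace-free part of $h$ is $h^\circ$. With $R_{ijij}$ the sectional curvature and $(\mathring Rh)_{ij}=R_{ikjl}h_{kl}$, put
$$\Delta_Lh=\nabla^*\nabla h-2\mathring Rh+\mathrm{Ric}\circ h+h\circ\mathrm{Ric},\qquad Q(h)=(\Delta_Lh,h)-2E\|h\|^2 .$$
The *coindex* of $g$ is the index of $Q$ on trace-free, divergence-free (TT) symmetric tensors. The metric is *stable* if its coindex is zero, and *unstable* otherwise.

### Previous results

See [SS] for a recent survey. To my knowledge, the best previous results in this setting are the following.

1. The metric $g$ is unstable if $r\check s-2n\hat s<0$ [WW, Theorem 1.1].
2. The Wang–Ziller metrics [WZ] on $T^r$-bundles over a product of $m$ Fano Kähler–Einstein manifolds have coindex at least $m-r$ [WW, Corollary 1.3]. This sharpened work of Böhm [Bö]. Sasaki–Einstein metrics have coindex at least $b_2(M)$ ([SWW]; [SS, Theorem 8.9]).
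3. M. Wang's metrics [Wa] on bundles over a product of $m$ positive quaternion-Kähler manifolds of dimension at least 8 have coindex at least $m-1$ [WW, Corollary 1.4]. It is conjectured in [WW, Remark 3.3] that self-dual Einstein four-dimensional factors may be allowed.
4. If an Einstein circle bundle is stable and its base has harmonic curvature, then the base is Fano Kähler–Einstein with $b_2=1$ [WW, Corollary 1.7].

### New results

Define a vertical tensor $P$ and two constants by
$$P=E\hat g-\widehat{\mathrm{Ric}},\qquad a=\operatorname{tr}P=rE-\hat s=|A|^2,\qquad b=\|P\|^2 .$$
If $a=0$, then $g$ is unstable by result 1.

**Theorem A.** *Suppose $a>0$. Then $g$ is unstable whenever*
$$r\check s-2n\hat s\;<\;\frac{(2Nb-Ena)^2}{E(Nb+a^2)} .$$
*A destabilizing TT-tensor is $(\pi^*\check g+zP)^\circ$, where $z=\dfrac{2Nb-Ena}{E(Nb+a^2)}$.*

The threshold $0$ of [WW] is thus replaced by a nonnegative quantity that involves no derivatives of curvature. The gain is large enough to give criteria in which only dimensions appear.

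**Corollary B.** *Suppose that $A:\Lambda^2\mathcal H\to\mathcal V$ has rank at most $\rho$ everywhere. If $g$ is stable, then*
$$4n(r-\rho)\le\rho(n+r+\rho).$$
*In particular, if $g$ is stable and $n\le8$, then $r\le\dfrac{n(n-1)(n+9)}{2(9-n)}$:*

| $n$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|
| $r\le$ | 1 | 6 | 15 | 35 | 75 | 168 | 476 |

If $\mathcal H$ comes from a principal $G$-connection, one may take $\rho=\dim G$. For example, in every base dimension, an Einstein submersion associated with a circle connection is unstable as soon as $r\ge2$. The Hopf map $\mathbb S^3\to\mathbb S^2$ shows that the bound for $n=2$ is sharp. I do not claim that the other entries are.

**Theorem C.** *Let $B=B_1^{n_1}\times\dots\times B_m^{n_m}$ be a Riemannian product, and write $\mathcal H=\bigoplus\mathcal H_i$ accordingly.*

*(a) Let $\rho_i$ be the maximum over $M$ of $\dim\operatorname{span}\{A_XY:X\in\mathcal H_i,\ Y\in\mathcal H\}$. If $2\rho_i\le n_i$ for all $i$, the coindex is at least $m-1$.*

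*(b) Suppose each $B_i$ is Fano Kähler–Einstein with Kähler form $\omega_i$, and $A=\sum\omega_i\otimes\xi_i$ for vertical fields $\xi_i$. Then the coindex is at least $b_2(B)-1\ge m-1$. This applies to every Wang–Ziller metric, whatever the rank of the torus.*

*(c) Suppose each $B_i$ is a positive quaternion-Kähler manifold or a positive self-dual Einstein four-manifold. Suppose the submersion is associated with the product of their canonical $SO(3)$-bundles and connections, through any isometric action of $SO(3)^m$ on the fibre. Then the coindex is at least $m-1$.*

*(d) The bound in (b) is sharp for all $1\le r\le m$. If $M$ is any Wang–Ziller $T^r$-bundle over $(\mathbb S^2)^m$, then for all large $\ell$ the Wang–Ziller manifold $M/(\mathbb Z/\ell)^r$ has coindex exactly $m-1$.*

Part (c) proves the conjecture in result 3.

**Theorem D.** *Let $M\to B$ be a principal circle bundle, with $g=\check g+\vartheta^2$ and $d\vartheta=\pi^*\omega$. Then*
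$$(\check\Delta_L\check{\mathrm{Ric}},\check{\mathrm{Ric}})=\tfrac1{48}\|\delta(\omega\wedge\omega)\|^2. \tag{1}$$
*If $g$ is stable, then*
$$\|\check{\mathrm{Ric}}{}^\circ\|^4\le\frac{(n+2)E}{96(n+1)}\,\|\delta(\omega\wedge\omega)\|^2. \tag{2}$$
*Consequently:*

*(i) For stable $g$, the base is Fano Kähler–Einstein with $b_2=1$ if and only if $\omega\wedge\omega$ is harmonic.*

*(ii) Whether or not $g$ is stable, if $B$ has harmonic curvature, then $\omega\wedge\omega$ is harmonic and $\check{\mathrm{Ric}}$ is parallel.*

This contains result 4, and (2) requires no assumption on the base. Some assumption is needed for rigidity: the bi-invariant metric on $E_8$ is stable [Ko], while $E_8/U(1)$ has odd dimension.

## 2. Preliminaries

Let $X_1,\dots,X_n$ be a local orthonormal frame of basic fields, and put $A_{ij}=A_{X_i}X_j=\frac12[X_i,X_j]^{\mathcal V}$. The fibres are totally geodesic exactly when the flows of basic fields map fibres isometrically to fibres. Hence each $A_{ij}$ restricts to a Killing field on each fibre.

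Put $S_{ij}=\sum_p\langle A_{ip},A_{jp}\rangle$. For any Riemannian submersion with totally geodesic fibres, O'Neill's formulas [Be, 9.36] give
$$\mathrm{Ric}|_{\mathcal V}=\widehat{\mathrm{Ric}}+\sum_{i,j}A_{ij}\otimes A_{ij},\qquad \mathrm{Ric}|_{\mathcal H}=\check{\mathrm{Ric}}-2S. \tag{3}$$
In the Einstein case $\hat s$, $\check s$ and $|A|$ are constant [Be, 9.61–9.62], and
$$P=\sum_{i,j}A_{ij}\otimes A_{ij},\qquad \check{\mathrm{Ric}}=E\check g+2S,\qquad \sigma:=r\check s-2n\hat s=2Na-Enr. \tag{4}$$

For a Riemannian manifold, let $\mathcal D$ be the space of divergence-free symmetric 2-tensors of constant trace. On $M$ we have $\mathcal D=\mathbb Rg\oplus TT$. The operator $\Delta_L$ preserves this splitting and kills $g$. Hence the index of $Q$ on $\mathcal D(M)$ is the coindex plus one, and
$$Q(h^\circ)=Q(h)+\frac{2E}{N}(\operatorname{tr}h)^2\qquad(h\in\mathcal D(M)). \tag{5}$$

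Call a tensor on $\mathcal V$ *holonomy invariant* if the flows of basic fields preserve it. We extend such tensors by zero on $\mathcal H$. Both $\hat g$ and $P=E\hat g-\widehat{\mathrm{Ric}}$ are holonomy invariant. They are divergence-free on the fibres because $\hat s$ is constant.

**Lemma 1.** *Let $\gamma\in\mathcal D(B)$. Let $k$ be a holonomy invariant symmetric 2-tensor of constant trace that is divergence-free on the fibres. Then $h=\gamma+k$ lies in $\mathcal D(M)$. With $P_\gamma=\sum\gamma_{ij}A_{ip}\otimes A_{jp}$, we have*
$$(\Delta_Lh)|_{\mathcal V}=\hat\Delta_Lk+2(Pk+kP)-4P_\gamma, \tag{6}$$
$$(\Delta_Lh)_{ij}=(\check\Delta_L\gamma)_{ij}+4\sum_{p,q}\gamma_{pq}\langle A_{ip},A_{jq}\rangle-4\sum_pk(A_{ip},A_{jp}). \tag{7}$$
*In particular,*
$$\langle\Delta_Lh,h\rangle=\langle\check\Delta_L\gamma,\gamma\rangle+\langle\hat\Delta_Lk,k\rangle+4\operatorname{tr}(Pk^2)-8\langle P_\gamma,k\rangle+4\sum\gamma_{ij}\gamma_{pq}\langle A_{ip},A_{jq}\rangle. \tag{8}$$

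*Proof.* The fibres are totally geodesic and $A_{ii}=0$. So for horizontal $X$ and vertical $V$,
$$(\operatorname{div}h)(X)=(\operatorname{div}_{\check g}\gamma)(X),\qquad (\operatorname{div}h)(V)=(\operatorname{div}_{\hat g}k)(V)+\sum\gamma_{ij}\langle A_{ij},V\rangle .$$
Both vanish, since $A_{ij}$ is skew in $i,j$. Thus $h\in\mathcal D(M)$.

On any Riemannian manifold, $\Delta_Lh=2\frac{d}{dt}\big|_0\mathrm{Ric}(g+th)$ for $h\in\mathcal D$ [Be, 1.174]. For small $t$, the metric $g+th$ is a submersion metric with base metric $\check g_t=\check g+t\gamma$ and fibre metric $\hat g_t=\hat g+tk$. It has the same $\mathcal H$ and the same fields $A_{ij}$. Its fibres are totally geodesic because $k$ is holonomy invariant. By (3),
$$\mathrm{Ric}_t(U,V)=\widehat{\mathrm{Ric}}_t(U,V)+\check g_t^{ij}\check g_t^{pq}\,\hat g_t(A_{ip},U)\,\hat g_t(A_{jq},V),$$
$$\mathrm{Ric}_t(X_i,X_j)=\check{\mathrm{Ric}}_t(X_i,X_j)-2\check g_t^{pq}\,\hat g_t(A_{ip},A_{jq}).$$
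Differentiating at $t=0$ gives (6) and (7), and (8) follows. ∎

The next lemma rests on classical identities for Killing fields. Its analogue for a single field on a Ricci-flat manifold is used by Ozuch [Oz] to destabilize gravitational instantons.

**Lemma 2.** *Let $\xi_\alpha$ be finitely many Killing fields on a Riemannian manifold, and suppose $K=\sum\xi_\alpha\otimes\xi_\alpha$ has constant trace. Then, pointwise,*
$$\langle\mathrm{Ric},K\rangle=\sum|\nabla\xi_\alpha|^2,\qquad \langle\Delta_LK,K\rangle\le4\operatorname{tr}(\mathrm{Ric}\,K^2).$$

*Proof.* Put $\Sigma(X,Y)=\sum\langle\nabla_X\xi_\alpha,\nabla_Y\xi_\alpha\rangle$. A Killing field $\xi$ satisfies
$$\tfrac12\operatorname{Hess}|\xi|^2(X,X)=|\nabla_X\xi|^2-R(X,\xi,X,\xi),\qquad \nabla^*\nabla\xi=\mathrm{Ric}\,\xi .$$
Summing the first identity over $\alpha$ gives $\mathring RK=\Sigma$. Its trace is the first claim. The second identity and the skew-symmetry of $\nabla\xi_\alpha$ give $\nabla^*\nabla K=\mathrm{Ric}\,K+K\,\mathrm{Ric}-2\Sigma$. Therefore
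$$\Delta_LK=2(\mathrm{Ric}\,K+K\,\mathrm{Ric})-4\Sigma .$$
The second claim follows because $\Sigma$ and $K$ are positive semidefinite. ∎

## 3. Proofs of Theorem A and Corollary B

*Proof of Theorem A.* By (4), Lemma 2 applies to $K=P$ on each fibre. Since $\widehat{\mathrm{Ric}}=E\hat g-P$, it gives
$$\langle\hat\Delta_LP,P\rangle+4\operatorname{tr}P^3\le4E|P|^2 .$$
Let $h=\check g+zP$ with $z\in\mathbb R$. Then $h\in\mathcal D(M)$ by Lemma 1. Since $P_{\check g}=P$, formula (8) yields
$$(\Delta_Lh,h)\le4a-8bz+4Ebz^2 .$$
Also $\|h\|^2=n+bz^2$ and $\operatorname{tr}h=n+az$. By (4) and (5),
$$\frac N2\,Q(h^\circ)\le\Phi(z,b):=\sigma-2z(2Nb-Ena)+Ez^2(Nb+a^2). \tag{9}$$
At the stated value of $z$, the right side equals $\sigma-\dfrac{(2Nb-Ena)^2}{E(Nb+a^2)}$. ∎

The choice $z=0$ in (9) recovers the criterion of [WW].

*Proof of Corollary B.* Let $g$ be stable, so that $\Phi(z,b)\ge0$ for all $z$. Then $\sigma\ge0$, hence $a>0$ and $\rho\ge1$. We may assume $\rho\le r$, as otherwise there is nothing to prove. Put
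$$v=2Na-En\rho=\sigma+En(r-\rho),\qquad z=\frac{v}{Ea(N+\rho)} .$$
Then $0\le v\le2Na$, so $0\le z\le2/E$. It follows that $\partial\Phi/\partial b=Nz(Ez-4)\le0$. Since $P$ has rank at most $\rho$, we have $b\ge a^2/\rho$. Therefore
$$0\le\Phi(z,a^2/\rho)=v-\frac{v^2}{E\rho(N+\rho)}-En(r-\rho)\le\frac{E\rho(N+\rho)}4-En(r-\rho).$$
This is the first assertion. It can be rewritten as $r(4n-\rho)\le\rho(5n+\rho)$. One may always take $\rho=n(n-1)/2$, which is less than $4n$ when $n\le8$. This gives the second assertion. ∎

**Example: the improvement is strict.** Choose $a_1,a_2>0$ with $a_1+a_2=E$, and give the factors of $\mathbb S^2\times\mathbb S^2$ the curvatures $E+a_i$. For a dense set of $a_1\in(0,E)$, the periods of $\omega=\sqrt{2a_1}\,\omega_1+\sqrt{2a_2}\,\omega_2$ are commensurable. Then $\omega$ is the curvature of an Einstein circle bundle $M^5$ of Wang–Ziller type.

Project $M^5$ to the first sphere. This submersion has totally geodesic fibres, with $n=2$, $r=3$, $a=a_1$ and $\sigma=10a_1-6E$. The criterion of [WW] fails for it when $a_1\ge3E/5$. Theorem A applies for every $a_1$, by the proof of Corollary B with $\rho=1$.

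## 4. Proof of Theorem C (a)–(c)

We use the following counting principle.

> (∗) Let $\mathcal W\subset\mathcal D(M)$ be a finite-dimensional subspace on which $Q\le0$. If $\mathcal W$ contains no nonzero solution of $\Delta_Lh=2Eh$, then the coindex is at least $\dim\mathcal W-1$.

Indeed, if $h\in\mathcal W$ is orthogonal to all negative eigenspaces of $\Delta_L-2E$ on $\mathcal D(M)$, then $Q(h)\le0$ forces $\Delta_Lh=2Eh$. So $\mathcal W$ projects injectively to the sum of those eigenspaces.

Let $g_i$ be the metric of $B_i$, and put $P_i=P_{g_i}$ and $a_i=\operatorname{tr}P_i$. The $P_i$ are positive semidefinite and sum to $P$. Each $B_i$ has constant scalar curvature $\check s_i$, because $B$ does. By (4), $\check s_i=En_i+2a_i$, so $a_i$ is constant. Lemma 2, applied to $P_i$ on each fibre, gives
$$Ea_i=|P_i|^2+\varepsilon_i+\sum_{X_p\in\mathcal H_i}\sum_q|\hat\nabla A_{pq}|^2,\qquad \varepsilon_i:=\sum_{j\ne i}\langle P_i,P_j\rangle\ge0. \tag{10}$$

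**Lemma 3.** *Suppose that for each $i$,*
$$2a_i\le En_i,\quad\text{with equality only if }\varepsilon_i\equiv0. \tag{11}$$
*Then $\mathcal W_0=\operatorname{span}\{g_1,\dots,g_m\}$ satisfies the hypotheses of (∗).*

*Proof.* Let $a_{ij}$ be the mean value of $\sum|A_{pq}|^2$, summed over $X_p\in\mathcal H_i$ and $X_q\in\mathcal H_j$. Then $a_{ij}=a_{ji}\ge0$ and $\sum_ja_{ij}=a_i$. For $h=\sum c_ig_i$, formula (8) gives
$$Q(h)=4\sum a_{ij}c_ic_j-2E\sum n_ic_i^2\le2\sum(2a_i-En_i)c_i^2\le0 .$$
Suppose $\Delta_Lh=2Eh$ and $c_i\ne0$. Then $Q(h)=0$, so $2a_i=En_i$. By (11), $\langle P_i,P_j\rangle=0$ for $j\ne i$. On the other hand, (6) gives $\sum c_jP_j=0$. Pairing with $P_i$ gives $P_i=0$, which contradicts $2a_i=En_i$. ∎

**(a)** If $a_i=0$, then (11) holds. Otherwise (10) gives $Ea_i\ge a_i^2/\rho_i+\varepsilon_i$. So $a_i\le E\rho_i$, with equality only if $\varepsilon_i\equiv0$. Thus (11) holds whenever $2\rho_i\le n_i$, and (∗) applies. ∎

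**(b)** Here $\rho_i\le1$. By the proof of (a), condition (11) holds and $a_i=n_i|\xi_i|^2\le E$.

Following [CHI], let $\mathcal W_i$ consist of the tensors $\gamma=\eta(\cdot,J_i\cdot)$, where $\eta$ is a real primitive harmonic $(1,1)$-form on $B_i$. Since $J_i$ is parallel, these tensors are TT and satisfy $\check\Delta_L\gamma=0$. Since $B_i$ is Fano, $\dim\mathcal W_i=b_2(B_i)-1$ and $b_2(B)=\sum b_2(B_i)$.

Each such $\gamma$ is $J_i$-invariant, so (7) gives
$$(\Delta_L\gamma)|_{\mathcal H}=\frac{4a_i}{n_i}\,\gamma .$$
If $\mathcal W_i\ne0$, then $n_i\ge4$ and $4a_i/n_i\le E$. Hence $Q$ is negative definite on each $\mathcal W_i$ with $i\ge1$. The same formula shows that $\mathcal W_0,\dots,\mathcal W_m$ are mutually $Q$-orthogonal. By Lemma 3, (∗) applies to their sum, which has dimension $b_2(B)$. ∎

**(c)** We verify (11). If $n_i\ge8$, then $\rho_i\le3$ and the proof of (a) applies. So let $n_i=4$, and assume $a_i>0$.

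The canonical bundle is the frame bundle of $\Lambda^-B_i$. Since $B_i$ is Einstein with $W^-=0$, this bundle has the same curvature as on the round four-sphere of sectional curvature $\nu=\check s_i/12$. That curvature is $\pm\nu\sum_{\alpha=1}^3\eta_\alpha\otimes L_\alpha$. Here the $\eta_\alpha$ form a local frame of $\Lambda^-$ with $\langle\eta_\alpha,\eta_\beta\rangle=4\delta_{\alpha\beta}$, and $[L_1,L_2]=L_3$ cyclically in $\mathfrak{so}(3)$.

Up to sign, $A$ is half the curvature, acting on the fibre. So the part of $A$ coming from $B_i$ is $\sum\eta_\alpha\otimes\xi_\alpha$, where the $\xi_\alpha$ are Killing fields of the fibre satisfying, with one common sign,
$$[\xi_1,\xi_2]=\pm c\,\xi_3\quad\text{cyclically},\qquad c=\frac\nu2=\frac{2E+a_i}{12}.$$
Put $u=\sum|\xi_\alpha|^2=a_i/4>0$. A skew endomorphism $\psi$ has operator norm at most $|\psi|/\sqrt2$. Therefore
$$
\begin{aligned}
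cu&=\Big|\sum_{\rm cyc}\langle[\xi_1,\xi_2],\xi_3\rangle\Big|=2\Big|\sum_{\rm cyc}\langle\hat\nabla_{\xi_2}\xi_1,\xi_3\rangle\Big|\\
&\le\sqrt2\sum_{\rm cyc}|\hat\nabla\xi_1||\xi_2||\xi_3|\le\sqrt{\tfrac23}\;u\,\Big(\sum|\hat\nabla\xi_\alpha|^2\Big)^{1/2}.
\end{aligned}
$$
The last step uses Cauchy–Schwarz and $\sum_{\rm cyc}|\xi_2|^2|\xi_3|^2\le u^2/3$.

So the last term of (10), which equals $4\sum|\hat\nabla\xi_\alpha|^2$, is at least $6c^2$. Since $P_i$ has rank at most 3, we obtain
$$Ea_i\ge\frac{a_i^2}3+\varepsilon_i+\frac{(2E+a_i)^2}{24},\qquad\text{that is,}\qquad(2E-a_i)(9a_i-2E)\ge24\,\varepsilon_i .$$
Hence $a_i\le2E$, with equality only if $\varepsilon_i\equiv0$. This is (11). ∎

## 5. Sharpness: proof of Theorem C (d)

Let $\xi_1,\dots,\xi_r$ be orthonormal generators of the torus action, and put $\phi_\alpha X=\nabla_X\xi_\alpha$. Each $\phi_\alpha$ is a constant linear combination of the complex structures $J_i$ of the spheres. So the $\phi_\alpha$ commute, and they are parallel for the Levi-Civita connection $D$ of $B$.

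By (4), $\langle\phi_\alpha,\phi_\beta\rangle=E\delta_{\alpha\beta}$. On $\mathcal H_i$, the tensor $S=-\sum\phi_\alpha^2$ is the scalar $\mu_i=a_i/2$, and $\mu_i\le E/2$ by the proof of (b). The $i$-th sphere has curvature $\kappa_i=E+2\mu_i$.

### Step 1: the form $Q$ on invariant tensors

Write a $T^r$-invariant symmetric tensor as $h=h_0+h_1$, where
$$h_0=\gamma+k,\qquad k=\sum k_{\alpha\beta}\,\xi_\alpha\otimes\xi_\beta,\qquad h_1=\sum(\theta_\alpha\otimes\xi_\alpha+\xi_\alpha\otimes\theta_\alpha).$$
Here $\gamma$ is a symmetric tensor on $B$, the $\theta_\alpha$ are 1-forms on $B$, and the $k_{\alpha\beta}$ are functions on $B$. Put
$$W_\alpha=\sum_\beta k_{\alpha\beta}\phi_\beta-\gamma\phi_\alpha,\qquad y=\sum\phi_\alpha\theta_\alpha,\qquad C=\sum\|[\phi_\alpha,\gamma]\|^2 .$$
Norms and inner products involving $W$ or $\theta$ include a sum over $\alpha$.

Let $\Gamma_X$ be the skew endomorphism of $TM$ that interchanges $\mathcal H$ and $\mathcal V$ and satisfies $\Gamma_X\xi_\alpha=\phi_\alpha X$. Then
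$$\nabla_Xh=D_Xh+[\Gamma_X,h],\qquad \nabla_{\xi_\alpha}h=[\phi_\alpha,h].$$
The tensor $[\Gamma_X,h_0]$ is mixed and sends $\xi_\alpha$ to $W_\alpha X$. The tensor $[\Gamma_X,h_1]$ has horizontal block $\sum(\phi_\alpha X\otimes\theta_\alpha+\theta_\alpha\otimes\phi_\alpha X)$ and vertical entries $-\theta_\beta(\phi_\alpha X)-\theta_\alpha(\phi_\beta X)$. Summed over an orthonormal frame of $\mathcal H$, these two blocks have squared norms $2E|\theta|^2+2|y|^2$ and $2\langle S\theta,\theta\rangle+2|y|^2$. Integrating one cross term by parts gives
$$\|\nabla h\|^2=\|Dh_0\|^2+2\|D\theta\|^2+8(D\theta,W)+2\|W\|^2+C+2E\|\theta\|^2+4(S\theta,\theta)+4\|y\|^2 .$$

Since the $\phi_\alpha$ are parallel and commute, O'Neill's formulas [Be, 9.28] give
$$\langle\mathring Rh,h\rangle=\langle\mathring R_{\check g}\gamma,\gamma\rangle-3\sum\langle\gamma\phi_\alpha,\phi_\alpha\gamma\rangle+2\sum k_{\alpha\beta}\langle\gamma\phi_\alpha,\phi_\beta\rangle-2|y|^2 .$$
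We also have
$$|W|^2=E|k|^2-2\sum k_{\alpha\beta}\langle\gamma\phi_\alpha,\phi_\beta\rangle+\operatorname{tr}(S\gamma^2),$$
$$\sum|[\phi_\alpha,\gamma]|^2=2\operatorname{tr}(S\gamma^2)-2\sum\langle\gamma\phi_\alpha,\phi_\alpha\gamma\rangle .$$
Let $\Delta$ denote the Lichnerowicz Laplacian of $B$, acting on $\gamma$, $\theta_\alpha$ and $k_{\alpha\beta}$. Combining these identities with $\check{\mathrm{Ric}}=E\check g+2S$, we obtain
$$Q(h)=((\Delta-2E)h_0,h_0)-2C+4\|W\|^2+8(D\theta,W)+2(\Delta\theta,\theta)+8\|y\|^2. \tag{12}$$

### Step 2: the form (12) has index at most $m$

The form (12) is invariant under $SO(3)^m$, so we may treat each isotypic component $(l_1,\dots,l_m)$ separately. On a compact symmetric space, $\Delta$ is the Casimir operator (see [Ko]). On this component it therefore equals
$$\lambda=\sum\lambda_i,\qquad \lambda_i=\kappa_il_i(l_i+1).$$
On $\mathbb S^2$, only $l\ge1$ occurs in 1-forms, and only $l\ge2$ occurs in trace-free symmetric 2-tensors.

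Write $\gamma=\gamma'+\gamma''$, where $\gamma'=\sum f_ig_i$ for functions $f_i$, and the diagonal blocks of $\gamma''$ are trace-free. Put $h'=\gamma'+k$, $W''_\alpha=-\gamma''\phi_\alpha$ and $W'=W-W''$. Each $W'_\alpha$ lies pointwise in the span of the $J_i$, and each $W''_\alpha$ is orthogonal to that span. Writing $\gamma''_{ij}$ for the blocks of $\gamma''$, we have
$$|W'|^2\le\big(\sqrt E\,|k|+\sqrt{E/2}\,|\gamma'|\big)^2\le\tfrac32E|h'|^2,$$
$$|W''|^2=\sum_{i,j}\tfrac12(\mu_i+\mu_j)|\gamma''_{ij}|^2,\qquad C\le4\|W''\|^2 .$$

If $\gamma''_{ij}\ne0$, then either $i\ne j$ and $l_i,l_j\ge1$, or $i=j$ and $l_i\ge2$. In both cases $\lambda\ge2\kappa_i+2\kappa_j$, so
$$\lambda-2E\ge2E+4(\mu_i+\mu_j)\ge6(\mu_i+\mu_j).$$
Thus $(\lambda-2E)\|\gamma''\|^2\ge12\|W''\|^2$, and (12) gives
$$Q(h)\ge(\lambda-2E)\|h'\|^2+4\|W'\|^2+8\|W''\|^2+8(D\theta,W)+2\lambda\|\theta\|^2. \tag{13}$$

*Case $\max l_i\ge2$.* Here $\lambda\ge6E$. Bochner's formula gives $\|D\theta\|^2\le(\lambda-E)\|\theta\|^2$. So the last two terms of (13) sum to at least $-8(1-E/\lambda)\|W\|^2$. Hence
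$$Q(h)\ge(\lambda-2E)\Big(\|h'\|^2-\frac4\lambda\|W'\|^2\Big)\ge0 .$$

*Case $\max l_i=1$.* Here $\lambda\ge2E$, and the diagonal blocks of $\gamma''$ and $W''$ vanish. Split $D\theta=D'\theta+D''\theta$ into diagonal and off-diagonal blocks. Let $\theta^j$ be the part of $\theta$ along the $j$-th sphere. If $\theta^j\ne0$, then $\lambda_j=2\kappa_j$. Bochner's formula on each factor gives
$$\|D'\theta\|^2=\sum_j(\lambda_j-\kappa_j)\|\theta^j\|^2=\tfrac12\sum_j\lambda_j\|\theta^j\|^2,\qquad \|D''\theta\|^2=\sum_j(\lambda-\lambda_j)\|\theta^j\|^2 .$$
So $2\lambda\|\theta\|^2=4\|D'\theta\|^2+2\|D''\theta\|^2$, and (13) gives
$$Q(h)\ge4\|W'+D'\theta\|^2+2\|2W''+D''\theta\|^2\ge0 .$$

*Case all $l_i=0$.* Here $\theta=0$ and $\gamma''=0$, while $k$ and the $f_i$ are constant. The subspace $\gamma=0$ has codimension $m$, and on it (12) equals $2E|k|^2\ge0$.

So $Q$ has index at most $m$ on invariant symmetric tensors. The metric $g$ is a negative direction that is $Q$-orthogonal to all TT-tensors. Hence the index on invariant TT-tensors is at most $m-1$.

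### Step 3: non-invariant tensors

The operator $\Delta_L$ commutes with the torus action, so it preserves the invariant tensors and their orthogonal complement. A tensor in this complement on $M/(\mathbb Z/\ell)^r$ lifts to a tensor $h$ on $M$ whose torus weights are nonzero and divisible by $\ell$.

The operator $\nabla_{\xi_\alpha}-\mathcal L_{\xi_\alpha}$ is algebraic. So there are constants $c_1,c_2>0$, independent of $\ell$, such that
$$Q(h)\ge\tfrac12\sum\|\mathcal L_{\xi_\alpha}h\|^2-c_2\|h\|^2\ge(c_1\ell^2-c_2)\|h\|^2 .$$
For large $\ell$ the coindex of the quotient is therefore at most $m-1$. By (b), it equals $m-1$. ∎

## 6. Proof of Theorem D

Here $A_{ij}=-\frac12\omega_{ij}\xi$, where $\xi$ is the unit vertical field. By (4), $a=E$ and $\check{\mathrm{Ric}}=E\check g+\frac12H$, where $H_{ij}=\omega_{ik}\omega_{jk}=4S_{ij}$. The form $\omega$ is closed, and the mixed Einstein equation says that it is coclosed [Be, 9.61]. Since $\check s$ is constant, $H\in\mathcal D(B)$. In this section $\nabla$ is the connection of $B$, and repeated indices are summed.

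**Proof of (1).** A related identity on Einstein four-manifolds appears in [Oz, §2]. Since $H$ is divergence-free, the Ricci identity and integration by parts give
$$\int_B\langle\check\Delta_LH,H\rangle=\int_B\big(|\nabla H|^2-2\,\nabla_iH_{jk}\nabla_jH_{ik}\big). \tag{14}$$
We show that the integrand on the right is a square. Define 3-tensors by
$$(x_1)_{ijk}=\nabla_i\omega_{jk},\qquad(x_2)_{ijk}=\nabla_j\omega_{ki},\qquad(x_3)_{ijk}=\nabla_k\omega_{ij}.$$
Define $T_1,T_2,T_3$ in the same way with $H$ in place of $\omega$. Since $d\omega=0$, we have $x_1+x_2+x_3=0$.

Let $\Lambda_1,\Lambda_2,\Lambda_3$ denote the action of $\omega$ on the three slots of a 3-tensor; for instance, $(\Lambda_1t)_{ijk}=\omega_{il}t_{ljk}$. These operators commute and are skew-adjoint. Put $p=\Lambda_3-\Lambda_2$ and $q=\Lambda_1-\Lambda_3$. The product rule gives
$$T_1=px_1,\qquad T_2=qx_2,\qquad T_3=(\Lambda_2-\Lambda_1)x_3=(p+q)(x_1+x_2).$$
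Thus $T_3-T_1-T_2=px_2+qx_1$. Moreover $\langle px_2,qx_1\rangle=\langle T_1,T_2\rangle$, because $p$ and $q$ commute and are skew-adjoint.

The $T_i$ are cyclic permutations of one tensor, so they have equal norms and equal pairwise inner products. Therefore
$$3|T_1|^2-6\langle T_1,T_2\rangle=|T_3-T_1-T_2|^2-4\langle T_1,T_2\rangle=|px_2-qx_1|^2=|\psi|^2,$$
where $\psi=qx_1-px_2=\Lambda_1x_1+\Lambda_2x_2+\Lambda_3x_3$. In components,
$$\psi_{ijk}=\omega_{il}\nabla_l\omega_{jk}+\omega_{jl}\nabla_l\omega_{ki}+\omega_{kl}\nabla_l\omega_{ij}.$$
Now $(\omega\wedge\omega)_{lijk}=2(\omega_{li}\omega_{jk}+\omega_{lj}\omega_{ki}+\omega_{lk}\omega_{ij})$ and $\delta\omega=0$. Hence $\delta(\omega\wedge\omega)=2\psi$. The right integrand of (14) is therefore $\frac13|\psi|^2=\frac1{12}|\delta(\omega\wedge\omega)|^2$. This proves (1).

**Proof of (2).** We combine the two test tensors of [WW, Theorems 1.1 and 1.5]. Let $h=S^\circ+z\hat g$, where $S^\circ=\frac12\check{\mathrm{Ric}}{}^\circ$ is the trace-free part of $S$ on $B$.

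The nonzero eigenvalues of $S$ are positive, have even multiplicity, and sum to $E$. Hence $S\le E/2$. Since $S^\circ$ commutes with $\omega$, the last term of (8) equals $4\operatorname{tr}(S(S^\circ)^2)$, which is at most $2E|S^\circ|^2$. Also $P=E\hat g$ and $\langle P_{S^\circ},\hat g\rangle=|S^\circ|^2$. By (1), (5) and (8),
$$Q(h^\circ)\le\frac1{192}\|\delta(\omega\wedge\omega)\|^2-2z\|\check{\mathrm{Ric}}{}^\circ\|^2+2E\,\frac{n+2}{n+1}\,z^2 .$$
If $g$ is stable, the right side is nonnegative for all $z$. Minimizing in $z$ gives (2).

**Proof of (i).** Suppose $g$ is stable and $\omega\wedge\omega$ is harmonic. By (2), $B$ is Einstein, so $H=(4E/n)\check g$. A constant multiple of $\omega$ is then an almost Kähler form for $\check g$. Sekigawa's theorem [Se] states that a compact almost Kähler Einstein manifold of nonnegative scalar curvature is Kähler. As in [WW], it follows that $B$ is Fano Kähler–Einstein, with Kähler form proportional to $\omega$. Theorem C(b) with $m=1$ now gives $b_2(B)=1$.

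Conversely, if $B$ is Einstein, then (1) shows that the closed form $\omega\wedge\omega$ is coclosed.

**Proof of (ii).** Harmonic curvature means $\nabla_iH_{jk}=\nabla_jH_{ik}$. The right integrand of (14) is then $-|\nabla H|^2$. We showed above that it also equals $\frac1{12}|\delta(\omega\wedge\omega)|^2$. So both vanish. ∎

## References

[Be] A. L. Besse, *Einstein Manifolds*, Springer, 1987.

[Bö] C. Böhm, *Unstable Einstein metrics*, Math. Z. 250 (2005).

[CHI] H.-D. Cao, R. Hamilton, T. Ilmanen, *Gaussian densities and stability for some Ricci solitons*, arXiv:math/0404165.

[Ko] N. Koiso, *Rigidity and stability of Einstein metrics: the case of compact symmetric spaces*, Osaka J. Math. 17 (1980).

[Oz] T. Ozuch, *Stability of gravitational instantons with a bounded Killing vector field*, arXiv:2608.31008.

[Se] K. Sekigawa, *On some compact Einstein almost Kähler manifolds*, J. Math. Soc. Japan 39 (1987).

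[SS] P. Schwahn, U. Semmelmann, *Einstein metrics, their moduli spaces and stability*, arXiv:2507.18463.

[SWW] U. Semmelmann, C. Wang, M. Y.-K. Wang, *Linear instability of Sasaki Einstein and nearly parallel $G_2$ manifolds*, arXiv:2011.11965.

[Wa] M. Y. Wang, *Einstein metrics and quaternionic Kähler manifolds*, Math. Z. 210 (1992).

[WW] C. Wang, M. Y.-K. Wang, *Stability of Einstein metrics on fiber bundles*, arXiv:1808.05679.

[WZ] M. Y. Wang, W. Ziller, *Einstein metrics on principal torus bundles*, J. Differential Geom. 31 (1990), 215–248.
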